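\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\HH{\mathfrak{H}}
\def\MM{\mathbb{M}}
\def\PP{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}

\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CT}{\operatorname{CT}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Hauptmoduln and Borcherds products}
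\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all meromorphic functions $f$ on the upper half-plane for which $f(\sigma)-f(\tau)$ is a Borcherds product with rational exponents. They are the congruence Hauptmoduln whose poles satisfy a simple symmetry condition. This extends Carnahan's theorem on completely replicable functions to every normalized Hauptmodul invariant under some $\Gamma_0(N)$, and to every non-constant function of generalized moonshine.

The classification follows from a converse theorem in signature $(2,2)$ that holds at every level. Consider a rational function on $X(N) \times X(N)$ whose zeroes and poles lie on rational quadratic divisors and on the boundary. We show that it is a Borcherds product if and only if its orders along the boundary factor through $\PP^1(\Z/N\Z)$, and that the lattice $I\!I_{1,1}(N) \times I\!I_{1,1}(N)$ then suffices.
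\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper is about the functions on a product of two half-planes that come from Borcherds's singular theta-lift, and especially about those of the form $f(\sigma)-f(\tau)$. Such differences occur in moonshine as denominators of infinite dimensional Lie algebras.

Write $\HH$ for the upper half-plane, and put $e(x) = e^{2\pi i x}$, $p = e(\sigma)$ and $q = e(\tau)$. The first example is the identity of Koike, Norton, and Zagier for $J = j-744 = \sum_n c(n)q^n$:
\[ J(\sigma) - J(\tau) = p^{-1} \prod_{m>0,\, n \in \Z} (1-p^mq^n)^{c(mn)}. \]
It is the denominator formula of the monster Lie algebra \cite{B92}. It is also an instance of the lift of \cite{B98}, which turns a vector-valued modular function $F$ into an automorphic form whose product expansion at every cusp has coefficients of $F$ as exponents.

Which functions can take the place of $J$? For McKay-Thompson series of squarefree level, a lift was suggested in \cite[Example 13.9]{B98} and constructed by Scheithauer \cite{S08}. Carnahan \cite[Theorem 3.24 and the subsequent remark]{C12} treated all completely replicable modular functions with integer coefficients, using the lattices $I\!I_{1,1}(N) \times I\!I_{1,1}$. These products were one step in his later proof of Norton's generalized moonshine conjecture \cite{C16}. Further cases came from the study of singular moduli: Ye \cite{Y17} treated the genus zero groups $\Gamma_0(N)$, and Yang and Yin \cite{YY17} and Li and Yang \cite{LY19} treated Weber functions. In each case one first writes down $F$ and then identifies its lift. Carnahan builds $F$ from the replicates of $f$, and his theorem leaves out many functions of interest. In particular, the functions of generalized moonshine may have irrational coefficients, and they need not be completely replicable.

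We obtain $F$ from the divisor of $f(\sigma)-f(\tau)$ instead. This is a case of the converse problem \cite[Problem 16.10]{B98}, which asks whether an automorphic form with zeroes and poles on rational quadratic divisors must be a lift. In signature $(2,n)$ with $n \geq 3$, there are positive answers under hypotheses on the lattice, due to Bruinier \cite{Br02}, \cite{Br14}, Stein \cite{St23}, and Metzler \cite{Me25}. For a product of modular curves the boundary is a divisor, and it imposes an extra condition. The closest earlier result is that of Bieker and Kiefer \cite{BK24}, building on \cite{Bi21}. They describe the boundary divisors of Borcherds products in signature $(2,2)$, and they solve the converse problem for modular units, i.e., for forms with no zeroes or poles in $\HH \times \HH$. For non-empty divisors, the problem arises for $\Gamma_0(N) \times \Gamma_0(N)$ in \cite[Section 5.4]{BLM26}, where it is left open. We solve it for all divisors and all levels.

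\section{Main results}

As in \cite{C12}, we do not require the exponents of a product to be integers. For us, the input of a \emph{Borcherds product} has rational coefficients (Definition \ref{def:product}). Equivalently, some positive power of the product is the lift of a function with integral principal part.

Let $L_N = I\!I_{1,1}(N) \times I\!I_{1,1}(N)$. The cusps of $X(N)$ are the vectors of order $N$ in $(\Z/N\Z)^2$, taken up to sign. We call two cusps \emph{proportional} if they differ by a scalar in $(\Z/N\Z)^\times$.

\begin{thmm} (Theorem \ref{thm:haupt})
Let $f$ be a non-constant meromorphic function on $\HH$. Then $f(\sigma)-f(\tau)$ is a Borcherds product for $L_N$ if and only if the following conditions hold:
\begin{enumerate}
\item $f$ is holomorphic, and is a Hauptmodul for a group containing $\Gamma(N)$.
\item There is a cusp of $X(N)$ such that $f$ has a pole at every cusp proportional to it.
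\end{enumerate}
If the first condition holds and the second fails, then $f(\sigma)-f(\tau)$ is not a Borcherds product for any lattice.
\end{thmm}

Every Borcherds product on a product of modular curves is one for some $L_N$, so this is a complete classification. The second condition is automatic when $f$ is invariant under $\Gamma_0(N)$ and has a pole at infinity. Thus neither replicability nor any hypothesis on the coefficients of $f$ is needed. The condition also holds throughout generalized moonshine.

\begin{thmm} (Theorem \ref{thm:moon})
Let $g$ and $h$ be commuting elements of the monster. If the generalized moonshine function $Z(g,h,\tau)$ is non-constant and invariant under $\Gamma(N)$, then $Z(g,h,\sigma)-Z(g,h,\tau)$ is a Borcherds product for $L_N$.
\end{thmm}

Both statements rest on the following converse theorem, in which $X(N)$ may have any genus.

\begin{thmm} (Theorem \ref{thm:converse})
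Let $\Psi$ be a nonzero rational function on $X(N) \times X(N)$ whose zeroes and poles in $\HH \times \HH$ lie on curves $\sigma = \xi\tau$ with $\xi \in PGL_2^+(\Q)$. The following are equivalent:
\begin{enumerate}
\item $\Psi$ is a Borcherds product for $L_N$.
\item $\Psi$ is a Borcherds product for some lattice.
\item In each variable, $\Psi$ has equal orders along proportional cusps.
\end{enumerate}
\end{thmm}

\section{Summary}

In section 3, we prove the converse theorem. A combination of curves $\sigma = \xi\tau$ is a correspondence on $X(N)$, and if it is the divisor of a function, then it annihilates holomorphic differentials. We show that every correspondence with this property is the divisor of a lift. When the correspondence is an eigenvector of translation with eigenvalue $e(1/N)$, we construct the input directly from one scalar modular function. A rationality argument shows that the remaining correspondences come from lower level, and we treat them by induction. Finally, we adjust the orders along the boundary by adding a constant input.

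In section 4, we classify the differences $f(\sigma)-f(\tau)$ that are Borcherds products, and give two examples. We then apply the classification to generalized moonshine and to denominator formulas. Section 5 lists some open problems.

\section{Automorphic infinite products}

Several tools in this section are adapted from earlier work. The partial Fourier transform is a standard change of model for the Weil representation. Its rank one form appears in \cite[Section 3.1]{C12}, where it is credited to Borcherds. The use of duality to prescribe principal parts follows \cite{B99}. The separation of new and old levels is in the spirit of Atkin-Lehner theory and of \cite{Br14}, although we apply it to divisors rather than to cusp forms. The description of boundary divisors by constant inputs is due to Bieker and Kiefer \cite{BK24}, and we include a proof of the case that we need.

We write $\Gamma = SL_2(\Z)$, $T = \mat1101$, and $G = GL_2^+(\Q)/\Q^\times$. Subgroups of $SL_2(\Q)$ act on $G$ through their images. Let $\Delta$ be the set of integer $2 \times 2$ matrices of positive determinant, and write $[X] \in G$ for the class of $X \in \Delta$. A matrix over $\Z$ or $\Z/N\Z$ is \emph{primitive} if its entries generate the unit ideal. Each element of $G$ has a primitive representative in $\Delta$, unique up to sign. A primitive matrix of determinant $m$ lies in $\Gamma \diag(1,m) \Gamma = \Gamma \diag(m,1) \Gamma$.

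\subsection{Vector-valued functions}

Equip $M_2(\Q)$ with the quadratic form $Q_N(X) = -\det(X)/N$. We realize $L_N$ as $N M_2(\Z)$. Its dual is $M_2(\Z)$, and its discriminant group is $M_2(\Z/N\Z)$. We write $(x;y)$ for the matrix with rows $x$ and $y$, and $[x,y]$ for its determinant. The bilinear form is then
\[ \big( (x;y),(x';y') \big) = -\big( [x,y']+[x',y] \big)/N. \]

\begin{defn}
Let $\cM_N$ be the space of families $F = (F_\mu)_{\mu \in M_2(\Z/N\Z)}$ of holomorphic functions on $\HH$, with expansions $F_\mu(\tau) = \sum_{n \gg -\infty} c_\mu(n) e(n\tau/N)$, such that
\[ F_\mu(\tau+1) = e(Q_N(\mu)) F_\mu(\tau), \qquad F_\mu(-1/\tau) = N^{-2} \sum_{\mu'} e(-(\mu,\mu')) F_{\mu'}(\tau). \]
We call $F$ \emph{rational} if all $c_\mu(n)$ are rational.
\end{defn}

These laws imply that $F_{-\mu} = F_\mu$, and that $c_\mu(n) = 0$ unless $n \equiv -\det\mu \pmod N$. By McGraw's theorem \cite{M03}, spaces of holomorphic modular forms for the Weil representation have bases with integer coefficients. Dividing by powers of the discriminant form, we see that $\cM_N$ is spanned by its rational elements.

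\begin{lem} \label{lem:fourier}
The formula
\[ F_{(x;y)} = \frac1N \sum_{u \in (\Z/N\Z)^2} e([u,x]/N) \hat F_{(u;y)} \]
identifies $\cM_N$ with the space of families $(\hat F_Y)_{Y \in M_2(\Z/N\Z)}$ of holomorphic functions on $\HH$, meromorphic at infinity, such that $\hat F_{\gamma Y}(\gamma\tau) = \hat F_Y(\tau)$ for all $\gamma \in \Gamma$.
\end{lem}
\begin{proof}
The transform is invertible, with $\hat F_{(u;y)} = \frac1N \sum_x e(-[u,x]/N) F_{(x;y)}$. On the standard generators of $\Gamma$, the condition on $\hat F$ reads
\[ \hat F_{(u;y)}(\tau+1) = \hat F_{(u-y;y)}(\tau), \qquad \hat F_{(u;y)}(-1/\tau) = \hat F_{(y;-u)}(\tau). \]
The transform of the first right side is $e(-[x,y]/N) F_{(x;y)}(\tau)$. The transform of the second is
\[ \frac{1}{N^2} \sum_{u,x'} e\Big( \frac{[u,x]-[y,x']}{N} \Big) F_{(x';-u)}(\tau) = \frac{1}{N^2} \sum_{x',y'} e\Big( \frac{[x,y']+[x',y]}{N} \Big) F_{(x';y')}(\tau). \]
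So the two conditions on $\hat F$ are equivalent to the two laws defining $\cM_N$.
\end{proof}

We regard a point $P \in \PP^1(\Z/N\Z) = \Gamma/\Gamma_0(N)$ as a cyclic group of column vectors of order $N$. The coset of $\alpha \in \Gamma$ corresponds to the span $P_\alpha$ of its first column, so the cusps $\alpha\infty$ and $\alpha'\infty$ are proportional if and only if $P_\alpha = P_{\alpha'}$. Put
\[ I_P = \{ \mu \mid \text{both columns of $\mu$ lie in $P$} \}, \qquad J_P = \{ \mu \mid \mu P = 0 \}. \]
These are isotropic subgroups of order $N^2$, and the adjugate map exchanges them. Each is its own orthogonal complement, so the characteristic functions $1_{I_P}$ and $1_{J_P}$ are constant elements of $\cM_N$.

\subsection{Special divisors}

\begin{defn}
A \emph{special divisor of level $N$} is a function $D: G \to \Q$ that is invariant under $\Gamma(N)$ on both sides and is supported on finitely many double cosets. We identify it with $\sum_{\xi} D(\xi) \{ \sigma = \xi\tau \}$, and write $\cD_N$ for the space of these divisors.
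\end{defn}

For $F \in \cM_N$, we define $D_F \in \cD_N \otimes \C$ by
\begin{equation} \label{eq:DF}
D_F(\xi) = \frac12 \sum_{X \in \Delta,\ [X] = \xi} c_X(-\det X).
\end{equation}
Let $\cB_N \subset \cD_N$ be the space of all $D_F$ with $F$ rational. By McGraw's theorem, $D_F \in \cB_N \otimes \C$ for every $F \in \cM_N$. For $\alpha, \beta \in \Gamma$, the map $X \mapsto \alpha X \beta^{-1}$ is an isometry of $L_N$, so $\cB_N$ is stable under left and right translation by $\Gamma$.

\begin{lem} \label{lem:cosets}
The map $X \mapsto (X \bmod N, \det X)$ is a bijection from the set of $\Gamma(N)$-double cosets of primitive matrices in $\Delta$ to the set of pairs $(\mu,m)$ with $\mu$ primitive, $m>0$, and $m \equiv \det\mu \pmod N$.
\end{lem}
\begin{proof}
Put $\delta = \diag(1,m)$. Row and column operations modulo each prime power dividing $N$ give $\mu = \alpha\delta\beta$ with $\alpha,\beta \in SL_2(\Z/N\Z)$. Lifting $\alpha$ and $\beta$ to $\Gamma$ proves surjectivity.

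Since $\Gamma(N)$ is normal in $\Gamma$, for injectivity it suffices to consider $X = \alpha\delta\beta^{-1} \equiv \delta$, with $\alpha = \mat abcd$ and $\beta = \mat{a'}{b'}{c'}{d'}$ in $\Gamma$. Modulo $N$ we have $a' \equiv a$, $b' \equiv mb$, $c \equiv mc'$, and $m(d-d') \equiv 0$. The determinants give $ad-mbc' \equiv ad'-mbc' \equiv 1$. Hence $a(d-d') \equiv 0$, and $a$ and $m$ generate the unit ideal, so $d \equiv d'$.

Choose a nonzero integer $c_0 \equiv c'$, and then $a_0 \equiv a$ prime to $mc_0$. By adding multiples of $N$ to $b$ and $d$, we obtain $b_0$ and $d_0$ with $a_0d_0 - mb_0c_0 = 1$. The matrices $\alpha_0 = \mat{a_0}{b_0}{mc_0}{d_0}$ and $\beta_0 = \mat{a_0}{mb_0}{c_0}{d_0}$ lie in $\Gamma$, are congruent to $\alpha$ and $\beta$, and satisfy $\alpha_0\delta = \delta\beta_0$. Therefore $X = (\alpha\alpha_0^{-1}) \delta (\beta_0\beta^{-1}) \in \Gamma(N)\delta\Gamma(N)$.
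\end{proof}

Let $\Omega_N$ be the space of holomorphic differentials on $X(N)$, viewed as differentials on $\HH$. A special divisor of level $N$ gives two endomorphisms of $\Omega_N$:
\[ D^*\omega = \sum_{\xi \in \Gamma(N) \backslash G} D(\xi)\, \xi^*\omega, \qquad D_*\omega = \sum_{\xi \in G/\Gamma(N)} D(\xi)\, (\xi^{-1})^*\omega. \]
They are adjoint for the Petersson product \cite[Section 3.4]{Sh71}, so one vanishes if and only if the other does.

\begin{defn}
A divisor $D \in \cD_N$ is \emph{null} if $D^* = 0$. We write $\cA_N$ for the space of null divisors of level $N$.
\end{defn}

If we regard $D \in \cD_N$ as having level $n$, for a multiple $n$ of $N$, then $D^*$ is replaced by its composite with the surjective trace map $\Omega_n \to \Omega_N$. So nullity does not depend on the level. Translating $D$ on the right by an element of $G$, or on the left by an element of $\Gamma$, composes $D^*$ with a pullback. These translations therefore preserve nullity.

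\begin{defn}
A nonzero meromorphic function $\Psi$ on $\HH \times \HH$ is \emph{moderate of level $N$} if $|\Psi|$ is invariant under $\Gamma(N) \times \Gamma(N)$, and there are functions $\nu_1, \nu_2: \Gamma \to \Q$ with the following property. For each $\alpha \in \Gamma$, and all $\tau_0$ of large imaginary part outside a discrete set, the functions
\[ e(-\nu_1(\alpha)\sigma) \Psi(\alpha\sigma,\tau) \quad \text{and} \quad e(-\nu_2(\alpha)\sigma) \Psi(\tau,\alpha\sigma) \]
extend to non-vanishing holomorphic functions of $(e(\sigma/N),\tau)$ near $(0,\tau_0)$. We call $\nu_1$ and $\nu_2$ the \emph{boundary orders} of $\Psi$.
\end{defn}

The number $\nu_i(\alpha)$ depends only on $\Psi$ and the cusp $\alpha\infty$ of $X(N)$. Nonzero rational functions on $X(N) \times X(N)$ are moderate, and so are quotients of moderate functions.

\begin{lem} \label{lem:moderate}
Let $\Psi$ be moderate of level $N$, with divisor $D \in \cD_N$.
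\begin{enumerate}
\item $D$ is null.
\item If $D = 0$, then each $\nu_i$ has sum zero over the cusps of $X(N)$.
\item If $D = 0$ and $\nu_1 = \nu_2 = 0$, then $\Psi$ is constant.
\end{enumerate}
\end{lem}
\begin{proof}
Elements of $\Gamma(N) \times \Gamma(N)$ multiply $\Psi$ by constants, so they fix $d\log\Psi$. Fix a generic $\tau$ of large imaginary part. Then $\sigma \mapsto \partial_\tau \log\Psi(\sigma,\tau)$ is a meromorphic function on $X(N)$ that is regular at the cusps. Its poles are at the points $\xi\tau$, with polar parts $-D(\xi)\xi'(\tau)/(\sigma - \xi\tau)$. We multiply by $\omega \in \Omega_N$ and apply the residue theorem, and find that $D^*\omega$ vanishes at $\tau$. This proves (1).

If $D = 0$, then $\partial_\sigma \log\Psi \, d\sigma$ is a differential on $X(N)$ whose only poles are at the cusps, with residues $N\nu_1(\alpha)$. This proves (2) for $\nu_1$. If also $\nu_1 = 0$, then $\log|\Psi(\cdot,\tau)|$ is harmonic on the compact curve $X(N)$. So $\Psi$ is independent of $\sigma$ for $\tau$ in an open set, and hence everywhere. The same arguments apply to the other variable.
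\end{proof}

\subsection{Singular theta-lifts}

By a \emph{lattice} we mean an even lattice of rank four in $M_2(\Q)$, for a quadratic form $-t\det$ with $t \in \Q_{>0}$. Up to isometry, these are all the even lattices of signature $(2,2)$ and Witt index two. We identify $\HH \times \HH$ with the Grassmannian of positive planes by means of the norm zero vectors
\[ Z_{\sigma,\tau} = \begin{pmatrix} \sigma & -\sigma\tau \\ 1 & -\tau \end{pmatrix}. \]
For the form $Q_N$ and $X = \mat abcd$, we have $(X,Z_{\sigma,\tau}) = (a\tau+b-\sigma(c\tau+d))/N$. So $X^\perp$ is the curve $\sigma = X\tau$ when $\det X > 0$. For $A,B \in GL_2^+(\Q)$, the similitude $X \mapsto AXB^{-1}$ induces $(\sigma,\tau) \mapsto (A\sigma,B\tau)$, and the adjugate map exchanges $\sigma$ and $\tau$.

\begin{defn} \label{def:product}
A nonzero meromorphic function $\Psi$ on $\HH \times \HH$ is a \emph{Borcherds product for the lattice $L$} if $-4\log|\Psi|$ agrees, up to an additive constant, with the regularized theta-lift \cite{B98} of some $F$. Here $F$ is a weakly holomorphic modular function for the Weil representation of $L$, with rational coefficients and with $c_0(0) = 0$.
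\end{defn}

The condition $c_0(0) = 0$ says that the weight is zero. Transporting lattices by similitudes shows that the class of all Borcherds products is stable under $G \times G$.

If $L' \subset L$ has finite index, then an input $F$ for $L$ induces an input for $L'$, whose component at $\mu + L'$ is $F_{\mu+L}$ if $\mu \in L^\vee$ and zero otherwise (see \cite[Section 3]{Br14}). The two theta integrands are equal, so the lift is unchanged. Any lattice contains some $nM_2(\Z)$, and multiplication by $tn$ is an isometry from $nM_2(\Z)$ onto $L_N$, where $N = tn^2$. Thus \emph{every Borcherds product is a Borcherds product for some $L_N$}.

\begin{prop}[Borcherds] \label{prop:lift}
Let $F \in \cM_N$ be rational, with $c_0(0) = 0$ and $D_F$ integer-valued. Then $F$ lifts to a Borcherds product $\Psi_F$ with divisor $D_F$. It is moderate of level $N$, with boundary orders
\begin{equation} \label{eq:orders}
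\nu_1(\alpha) = \frac{1}{24N} \CT\Big( E_2 \sum_{\mu \in I_{P_\alpha}} F_\mu \Big), \qquad \nu_2(\alpha) = \frac{1}{24N} \CT\Big( E_2 \sum_{\mu \in J_{P_\alpha}} F_\mu \Big),
\end{equation}
where $E_2 = 1-24q-\cdots$ is the weight two Eisenstein series and $\CT$ is the constant term. For any $\alpha,\beta \in \Gamma$, there are $C \in \C^\times$ and $\rho \in \Q$ such that
\begin{equation} \label{eq:product}
\Psi_F(\alpha\sigma,\beta\tau) = C\, e(\nu_1(\alpha)\sigma + \rho\tau) \prod_{(m,n)>0}\ \prod_{b \bmod N} \Big( 1 - e\Big( \frac{m\sigma+n\tau+b}{N} \Big) \Big)^{c_{\mu(m,n,b)}(mn)}
\end{equation}
when $\Im\tau$ and $\Im\sigma/\Im\tau$ are large. Here $\mu(m,n,b) = \alpha \mat{n}{b}{0}{-m} \beta^{-1}$, and $(m,n)>0$ means that $m>0$, or that $m=0$ and $n>0$.
\end{prop}
\begin{proof}
This is \cite[Theorems 10.4 and 13.3]{B98} in our coordinates. We apply those theorems to a multiple $rF$ with integral principal part. The resulting function has divisor $rD_F$, so it has an $r$th root on the simply connected space $\HH \times \HH$.

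By equivariance of the lift under isometries, it suffices to find the expansion for $\alpha = \beta = 1$. We use the norm zero vectors $z = \mat0N00$ and $z' = \mat0010$. The associated Lorentzian lattice consists of the diagonal matrices in $L_N$, and the tube domain coordinate is $Z = \diag(\sigma,-\tau)$. The vector $\mat{n}{b}{0}{-m}$ has $Q_N = mn/N$, and its inner products with $z'$ and $Z$ are $b/N$ and $(m\sigma+n\tau)/N$. We take the Weyl chamber whose closure contains $w = \diag(N,0)$, and put $w' = \diag(0,-1)$. Then $(w,w') = 1$, $(w,Z) = \tau$, and $(w',Z) = \sigma/N$. The coefficient of $w'$ in the Weyl vector is $\frac{1}{24}\CT(E_2 \sum F_\mu)$, where $\mu$ runs over the classes in $\Q z + \Q w$, i.e., over the matrices with zero bottom row. This gives \eqref{eq:product}, with $\nu_1$ as in \eqref{eq:orders}.

The factors with $m=0$ form a non-vanishing function of $\tau$. Those with $m>0$ form a holomorphic function of $(e(\sigma/N),\tau)$ that equals $1$ at $e(\sigma/N)=0$. So $\nu_1$ is the boundary order in the first variable. The adjugate map gives the statement for the second.
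\end{proof}

\begin{cor} \label{cor:BinA}
$\cB_N \subset \cA_N$.
\end{cor}
\begin{proof}
Let $F$ be rational. Subtracting a multiple of some $1_{I_P}$ makes $c_0(0) = 0$ without changing $D_F$, and scaling makes $D_F$ integer-valued. Now apply Lemma \ref{lem:moderate} to $\Psi_F$.
\end{proof}

\subsection{Eigenvectors of translation}

We now turn to the reverse inclusion. The main construction is the following.

\begin{prop} \label{prop:new}
Suppose $D \in \cA_N \otimes \C$ satisfies $D(T\xi) = e(1/N) D(\xi)$ for all $\xi \in G$. Then $D = D_F$ for some $F \in \cM_N$.
\end{prop}
\begin{proof}
\textbf{Step 1: A principal part.} For a pair $(\mu,m)$ as in Lemma \ref{lem:cosets}, let $D(\mu,m)$ be the value of $D$ on the corresponding double coset. It vanishes for large $m$. Writing $\operatorname{mob}$ for the M\"obius function, put
\[ c(\mu,m) = \sum_{k \geq 1,\ (k,N)=1} \operatorname{mob}(k)\, D(k\mu,k^2m), \]
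and put $c(\mu,m) = 0$ if $\mu$ is not primitive. For $X \in \Delta$, write $c(X) = c(X \bmod N, \det X)$. Then $c(-X) = c(X)$, and M\"obius inversion gives
\begin{equation} \label{eq:Dc}
D(\xi) = \frac12 \sum_{X \in \Delta,\ [X] = \xi} c(X).
\end{equation}
By \eqref{eq:DF}, it suffices to find $F$ with $c_\mu(-m) = c(\mu,m)$ for all positive $m \equiv \det\mu$.

We have $c(T\mu,m) = e(1/N) c(\mu,m)$. If the bottom row of $\mu$ has order $n<N$, then $T^n\mu = \mu$, so $c(\mu,m) = 0$. For $\gamma \in \Gamma$ and $m>0$, define
\[ a_\gamma(-m) = c(\diag(m,1)\gamma), \qquad h_\gamma(\tau) = \sum_{m>0} a_\gamma(-m) e(-m\tau/N). \]
These depend only on $\pm\gamma$ modulo $N$. Since $\diag(m,1)T = T^m\diag(m,1)$, we have $h_{T\gamma}(\tau) = h_\gamma(\tau-1)$. Therefore $h_\gamma(\gamma\tau)$ is a well-defined principal part at the cusp $\gamma^{-1}\infty$ of $X(N)$.

\smallskip
\noindent\textbf{Step 2: A scalar modular function.} Let $\omega \in \Omega_N$, and write $(\gamma^{-1})^*\omega = \sum_{n>0} b_\gamma(n) e(n\tau/N)\, d\tau$. By \eqref{eq:Dc}, the finite sum $\sum_{X \in \Delta/\Gamma(N)} c(X) (X^{-1})^*\omega$ is a multiple of $D_*\omega$, so it vanishes. As coset representatives we take $X = \mat mb0d \gamma$, with $m,d>0$, $0 \leq b < m$, and $\gamma \in \Gamma/\Gamma(N)$. Then
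\[ (X^{-1})^*\omega = \frac dm \sum_{n>0} b_\gamma(n)\, e\Big( \frac{n(d \cdot \tau-b)}{mN} \Big)\, d\tau. \]
The coefficient $c(X)$ vanishes unless $d$ is prime to $N$. In that case, choose integers $\bar d$ and $k$ with $d\bar d = 1+kN$. Then $X \equiv T^{b\bar d}\diag(m,d)\gamma$, so $c(X) = e(b\bar d/N)\, c(\diag(m,d)\gamma)$.

We extract the coefficient of $e(\tau/N)$, to which only the terms with $m = nd$ contribute:
\[ 0 = \sum_{\gamma}\ \sum_{n>0}\ \sum_{(d,N)=1} \frac1n\, c(\diag(nd,d)\gamma)\, b_\gamma(n) \sum_{b=0}^{nd-1} e\Big( \frac{b\bar d}{N} - \frac{b}{dN} \Big). \]
The inner sum is $\sum_b e(bk/d)$, and $k$ is prime to $d$. So it is zero for $d>1$, and it is $n$ for $d=1$. We conclude that
\[ \sum_{\gamma \in \Gamma/\Gamma(N)}\ \sum_{n>0} a_\gamma(-n) b_\gamma(n) = 0. \]
Each cusp occurs equally often among the $\gamma^{-1}\infty$. Hence the residues of the products of our principal parts with $\omega$ have sum zero. This holds for all $\omega$, so by Serre duality there is a meromorphic function $h$ on $X(N)$ with these principal parts and no other poles. We extend the notation by writing $h(\gamma^{-1}\tau) = \sum_{n \in \Z} a_\gamma(n) e(n\tau/N)$.

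\smallskip
\noindent\textbf{Step 3: The vector-valued function.} Put $\hat F_Y(\tau) = h(\gamma^{-1}\tau)$ if $Y$ is the reduction of some $\gamma \in \Gamma$, and $\hat F_Y = 0$ otherwise. By Lemma \ref{lem:fourier}, its transform $F$ lies in $\cM_N$. If the bottom row of $\mu = (x;y)$ has order less than $N$, then $F_\mu = 0$, as required.

Otherwise, choose $\gamma \in \Gamma$ with $\gamma \equiv (u;y)$ for some $u$, and write $x = (\det\mu) u + by$. The matrices of determinant one with bottom row $y$ are the $T^j\gamma \equiv (u+jy;y)$, and $[u+jy,x] = b - j\det\mu$. Therefore
\[ F_\mu(\tau) = \frac1N \sum_{j \bmod N} e\Big( \frac{b-j\det\mu}{N} \Big) h(\gamma^{-1}(\tau-j)) = e(b/N) \sum_{n \equiv -\det\mu} a_\gamma(n) e(n\tau/N). \]
For positive $m \equiv \det\mu$ we have $\mu \equiv T^b\diag(m,1)\gamma$, so $c_\mu(-m) = e(b/N) a_\gamma(-m) = c(\mu,m)$.
\end{proof}

\subsection{Change of level}

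In this subsection $N = \ell N'$ for a prime $\ell$, and $B = \diag(\ell,1)$. For a special divisor $D$, we write $D^B(\xi) = D(\xi B^{-1})$.

\begin{lem} \label{lem:raise}
If $D \in \cB_{N'}$, then $D$ and $D^B$ lie in $\cB_N$.
\end{lem}
\begin{proof}
Let $D = D_F$ with $F \in \cM_{N'}$ rational. The map $X \mapsto XB$ is an isometry from $Q_{N'}$ to $Q_N$, and $L_{N'}B \supset L_N$. So $F$ induces a rational element of $\cM_N$ whose component at $XB$ is $F_X$, and whose components outside $M_2(\Z)B$ vanish. By \eqref{eq:DF}, its divisor is $D^B$.

To obtain $D$ itself, we define, for an integer matrix $Y$,
\[ \hat F'_Y(\tau) = \sum_{A} \hat F_{A^{-1}Y}(A^{-1}\tau). \]
Here $A$ runs over the cosets $A\Gamma$ of integer matrices of determinant $\ell$ such that $A^{-1}Y$ is integral. The sum depends only on $Y$ modulo $N$, and $\hat F'_{\gamma Y}(\gamma\tau) = \hat F'_Y(\tau)$. So its transform $F'$ at level $N$ lies in $\cM_N$.

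We compute $F'_\mu$ for $\mu = (x;y)$. For $A = \mat{\ell}{j}{0}{1}$ with $0 \leq j < \ell$, the matrices $Y = (\ell u'+jy;y)$ contribute
\[ \frac1N \sum_{u' \bmod N'} e\Big( \frac{[\ell u'+jy,x]}{N} \Big) \hat F_{(u';y)}\Big( \frac{\tau-j}{\ell} \Big) = \frac1\ell\, e\Big( \frac{-j\det\mu}{N} \Big) F_\mu\Big( \frac{\tau-j}{\ell} \Big). \]
The remaining coset, that of $A = \diag(1,\ell)$, contributes only when $\ell | y$. The sum over $u$ then vanishes unless $\ell | x$, in which case the contribution is $\ell F_{\mu/\ell}(\ell\tau)$. Summing, we find for $n \equiv -\det\mu \pmod N$ that
\[ c'_\mu(n) = c_\mu(n) + \ell\, c_{\mu/\ell}(n/\ell^2), \]
where the last term is zero unless $\ell | \mu$ and $\ell^2 | n$. So $F'$ is rational, and \eqref{eq:DF} gives $D_{F'} = (1+\ell)D$.
\end{proof}

Put $\Gamma' = B^{-1}\Gamma(N')B$, and let
\[ K = \Gamma \cap \Gamma' = \left\{ \mat abcd \in \Gamma \ \middle|\ a \equiv d \equiv 1,\ \ell b \equiv 0 \ (\mathrm{mod}\ N'),\ c \equiv 0 \ (\mathrm{mod}\ N) \right\} \supset \Gamma(N). \]
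Let $\cE \subset \cD_N$ be the space of divisors that are left invariant under $\Gamma(N')$. We write $\cE^H$ for the subspace that is right invariant under a group $H$.

\begin{lem} \label{lem:generate}
\begin{enumerate}
\item $\cE$ is spanned by the right $\Gamma$-translates of $\cE^{\Gamma(N')}$ and $\cE^K$.
\item If $\ell \nmid N'$, then $\cE^K = \cE^{\Gamma(N')} + \cE^{\Gamma'}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\delta = \diag(m,1)$, so that $\delta \mat abcd \delta^{-1} = \mat{a}{mb}{c/m}{d}$. The Chinese remainder theorem has the following consequence.
\begin{itemize}
\item[($*$)] Suppose that $\gamma_0$ and $\delta\gamma_0\delta^{-1}$ lie in $SL_2(\Z_\ell)$, and that $\delta\gamma_0\delta^{-1} \equiv 1$ modulo $N'\Z_\ell$. Then there is $\gamma \in \Gamma$ with $\delta\gamma\delta^{-1} \in \Gamma(N')$, such that $\gamma \equiv \gamma_0$ modulo $N\Z_\ell$ and $\gamma \equiv 1$ modulo the prime-to-$\ell$ part of $N$.
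\end{itemize}
Indeed, we may take any $\gamma$ that is sufficiently close to $\gamma_0$ at $\ell$, and is congruent to $1$ modulo the prime-to-$\ell$ part of $mN$.

(1) The space $\cE$ is spanned by the characteristic functions of the sets $\alpha\Gamma(N')\delta\Gamma(N)\beta$, with $\alpha,\beta \in \Gamma$ and $m>0$. So it suffices to show that $\Gamma(N')\delta\Gamma(N)$ is right invariant under $\Gamma(N')$ or under $K$. If $\ell \nmid m$ and $\gamma_1 \in \Gamma(N')$, we apply ($*$) with $\gamma_0 = \gamma_1$. If $\ell | m$ and $\gamma_1 = \mat abcd \in K$, we apply it with $\gamma_0 = \mat{a}{b}{0}{1/a}$. In both cases we get $\gamma \equiv \gamma_1 \pmod N$ with $\delta\gamma \in \Gamma(N')\delta$, so $\gamma_1$ preserves the double coset.

(2) Now $\Gamma(N')$ surjects onto $SL_2(\F_\ell)$, and $K$ is the stabilizer in $\Gamma(N')$ of the line through $e_1 = \binom10$. Call a primitive matrix \emph{inner} if its first column is divisible by $\ell$, and \emph{outer} otherwise. These properties are invariant under $\pm\Gamma(N')$ on the left and $K$ on the right.

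Let $X \in \Delta$ be primitive of determinant $m$, and put $C = \Gamma(N')X\Gamma(N')$. Under $X\gamma \mapsto \gamma e_1$, the $(\Gamma(N'),K)$-double cosets in $C$ correspond to the orbits of $H = \Gamma(N') \cap X^{-1}\Gamma(N')X$ on $\PP^1(\F_\ell)$. When $X = \delta$, statement ($*$) shows that the image of $H$ in $SL_2(\F_\ell)$ is everything if $\ell \nmid m$, and contains the upper triangular matrices if $\ell | m$. After conjugation, it follows for every $X$ that $H$ is transitive on the lines not killed by $X$ modulo $\ell$. At most one line is killed. So the outer elements of $C$ form one double coset, and the inner elements form at most one.

We show by induction on the $\ell$-adic valuation of $m$ that the characteristic functions of the images in $G$ of these two sets lie in $\cE^{\Gamma(N')} + \cE^{\Gamma'}$. Their sum lies in $\cE^{\Gamma(N')}$, so it suffices to treat the inner part, and we may assume that $X$ is inner. Then $X = X'B$ with $X' \in \Delta$ primitive. The characteristic function of the image of $C' = \Gamma(N')X'\Gamma(N')B$ lies in $\cE^{\Gamma'}$. Every matrix in $C'$ has determinant $m$, is congruent to $X$ modulo $N'$, and has first column divisible by $\ell$. By Lemma \ref{lem:cosets} at level $N'$, the primitive matrices in $C'$ are inner elements of $C$. They exhaust the inner elements, since $X \in C'$. The other matrices in $C'$ are divisible by $\ell$, so their primitive representatives have determinants of smaller valuation. The induction hypothesis applies to them.
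\end{proof}

\begin{prop} \label{prop:old}
The space $\cE \cap \cA_N$ is spanned by the right $\Gamma$-translates of the divisors $D$ and $D^B$ with $D \in \cA_{N'}$.
\end{prop}
\begin{proof}
The finite group $SL_2(\Z/N\Z)$ acts on $\cE$ by right translation. The submodule $\cE \cap \cA_N$ is therefore the image of an equivariant projection. By Lemma \ref{lem:generate}(1), it is generated by its vectors that are fixed by $\Gamma(N')$ or by $K$. The null elements of $\cE^{\Gamma(N')}$ form $\cA_{N'}$, and the null elements of $\cE^{\Gamma'}$ are the $D^B$ with $D \in \cA_{N'}$. If $\ell | N'$, then $K = \Gamma'$, and we are done.

Suppose $\ell \nmid N'$, and let $D \in \cE^K$ be null. By Lemma \ref{lem:generate}(2), $D = D_0+D_1$ with $D_0 \in \cE^{\Gamma(N')}$ and $D_1 \in \cE^{\Gamma'}$. It suffices to show that $D_0$ is null. For $\omega \in \Omega_N$, the differential $\omega' = D_0^*\omega = -D_1^*\omega$ is invariant under both $\Gamma(N')$ and $\Gamma'$.

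Assume $\omega' \neq 0$. Its stabilizer in $SL_2(\R)$ is a proper closed subgroup, and the Lie algebra of this subgroup is normalized by the Zariski dense group $\Gamma(N')$. So the stabilizer is discrete, and contains $\Gamma(N')$ with finite index. Each of its elements then has a power in $\Gamma(N')$, and so has an algebraic integer as its trace. However, it contains $\mat{1}{N'/\ell}{0}{1} \mat{1}{0}{N'}{1}$, whose trace is $2+N'^2/\ell$. This contradiction shows that $\omega' = 0$.
\end{proof}

\subsection{The converse theorem}

\begin{lem} \label{lem:group}
Let $\pi$ be an irreducible complex representation of $SL_2(\Z/N\Z)$ in which no eigenvalue of $T$ has order $N$. Then $\pi$ is trivial on $\Gamma(N/\ell)$ for some prime $\ell | N$.
\end{lem}
\begin{proof}
Write $\pi$ as a tensor product of representations $\pi_\ell$ of the groups $SL_2(\Z/\ell^k\Z)$, where $\ell^k$ exactly divides $N$. Every product of eigenvalues of the $\pi_\ell(T)$ is an eigenvalue of $\pi(T)$. So for some $\ell$, no eigenvalue of $\pi_\ell(T)$ has order $\ell^k$. Then $T^{N'}$ acts trivially, where $N' = N/\ell$.

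It remains to see that the conjugates of $T^{N'}$ generate $\Gamma(N')/\Gamma(N)$. If $\ell \nmid N'$, this group is $SL_2(\F_\ell)$, which is generated by elementary matrices. If $\ell | N'$, then $1+N'Y \mapsto Y$ identifies it with the additive group of trace zero matrices over $\F_\ell$. This is spanned by the conjugates $\mat0100$, $\mat{0}{0}{-1}{0}$, and $\mat{-1}{1}{-1}{1}$ of $\mat0100$.
\end{proof}

\begin{thm} \label{thm:divisors}
For every $N \geq 1$, we have $\cA_N = \cB_N$.
\end{thm}
\begin{proof}
We use induction on $N$. By Corollary \ref{cor:BinA}, we may form $W = \cA_N/\cB_N$. It is a representation of $SL_2(\Z/N\Z)$ over $\Q$, under left translation. Eigenvectors of $T$ in $W \otimes \C$ lift to eigenvectors in $\cA_N \otimes \C$. So by Proposition \ref{prop:new}, one primitive $N$th root of unity fails to be an eigenvalue of $T$ on $W \otimes \C$. Since $W$ is defined over $\Q$, no primitive $N$th root of unity is an eigenvalue. For $N=1$, this says that $W = 0$.

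Suppose $N>1$ and $W \neq 0$. By Lemma \ref{lem:group}, $W$ has a nonzero vector fixed by $\Gamma(N')$, for some $N' = N/\ell$. By averaging, it is the class of an element of $\cE \cap \cA_N$. The induction hypothesis gives $\cA_{N'} = \cB_{N'}$, so Proposition \ref{prop:old} and Lemma \ref{lem:raise} give $\cE \cap \cA_N \subset \cB_N$. This is a contradiction.
\end{proof}

\begin{thm} \label{thm:converse}
Let $\Psi$ be a nonzero rational function on $X(N) \times X(N)$ whose zeroes and poles in $\HH \times \HH$ lie on curves $\sigma = \xi\tau$ with $\xi \in G$. The following are equivalent:
\begin{enumerate}
\item $\Psi$ is a Borcherds product for $L_N$.
\item $\Psi$ is a Borcherds product for some lattice.
\item The boundary orders $\nu_1$ and $\nu_2$ of $\Psi$ are right invariant under $\Gamma_0(N)$.
\end{enumerate}
When these conditions hold, $\Psi$ has the product expansion \eqref{eq:product} at every pair of cusps.
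\end{thm}
\begin{proof}
Clearly (1) implies (2). If (2) holds, then $\Psi$ is a Borcherds product for some $L_n$, and by \eqref{eq:orders} its boundary orders are right invariant under $\Gamma_0(n)$. They are also invariant under $\Gamma(N)$. Since $\Gamma_0(N) = \Gamma(N)\Gamma_0(nN)$, we get (3).

Assume (3). The divisor of $\Psi$ on $X(N) \times X(N)$ has finitely many components, so its divisor on $\HH \times \HH$ lies in $\cD_N$. This divisor is null by Lemma \ref{lem:moderate}, so by Theorem \ref{thm:divisors} it equals $D_F$ for a rational $F \in \cM_N$. After subtracting a multiple of some $1_{I_P}$, we may assume $c_0(0) = 0$. Then $U = \Psi/\Psi_F$ is moderate and has no zeroes or poles. By (3) and \eqref{eq:orders}, its boundary orders are functions $u_1, u_2$ on $\PP^1(\Z/N\Z)$. Equally many cusps lie over each point of $\PP^1(\Z/N\Z)$, so Lemma \ref{lem:moderate} shows that $u_1$ and $u_2$ have sum zero.

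The functions $1_{I_P}$ are linearly independent, because a matrix whose columns generate $P$ lies in no other $I_{P'}$. Their Gram matrix $(|I_P \cap I_{P'}|)$ is therefore invertible. It is symmetric with constant row sums, so it acts bijectively on the vectors of sum zero. Choose rational vectors $(x_P)$ and $(y_P)$ of sum zero that it sends to $24Nu_1$ and $24Nu_2$, and put
\[ F^0 = \sum_P \big( x_P 1_{I_P} + y_P 1_{J_P} \big). \]
Then $D_{F^0} = 0$, and the component of $F^0$ at $\mu = 0$ vanishes. For all $P$ and $P'$ we have $|J_P \cap J_{P'}| = |I_P \cap I_{P'}|$ and $|I_P \cap J_{P'}| = N$. So by \eqref{eq:orders}, $\Psi_{F^0}$ has boundary orders $u_1$ and $u_2$. By Lemma \ref{lem:moderate}, $\Psi/\Psi_{F+F^0}$ is constant, which proves (1).
\end{proof}

\begin{cor}
For any $\Psi$ as in the first sentence of Theorem \ref{thm:converse}, there are an integer $r>0$ and modular units $v_1, v_2$ on $X(N)$ such that $\Psi(\sigma,\tau)^r v_1(\sigma) v_2(\tau)$ is a Borcherds product for $L_N$.
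\end{cor}
\begin{proof}
Let $\bar\nu_i$ be the average of $\nu_i$ over proportional cusps. Then $\bar\nu_i - \nu_i$ has sum zero. By the Manin-Drinfeld theorem (see \cite{KL81}), for a suitable $r$ there are units $v_i$ with divisors $rN(\bar\nu_i-\nu_i)$. The resulting function has boundary orders $r\bar\nu_i$.
\end{proof}

\noindent\textbf{Remark:} Nothing is lost by working in weight zero. For $P$ spanned by $\binom10$, the lift of $1_{I_P}$ is $\eta(N\sigma)\eta(\tau)$, of weight $1/2$. Given a meromorphic modular form of weight $(k,k)$ and level $N$, with a multiplier of finite order, one applies the theorem to a power of its quotient by $(\eta(N\sigma)\eta(\tau))^{2k}$.

\section{Hauptmoduln and Lie algebras}

In this section we apply the converse theorem to $f(\sigma)-f(\tau)$. The condition on the divisor becomes the genus zero property, and the condition on the boundary becomes a symmetry of the poles of $f$.

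\subsection{Differences of Hauptmoduln}

\begin{prop}
Let $H \subset G$ be a group that contains the image of $\Gamma(N)$ with finite index. Then $H$ has genus zero if and only if $\sum_{\xi \in H} \{ \sigma = \xi\tau \}$ is the divisor of a Borcherds product for $L_N$.
\end{prop}
\begin{proof}
For $D = 1_H$, the operator $D^*$ is the trace from $\Omega_N$ onto the holomorphic differentials on the compactification of $H \backslash \HH$. So $D$ is null if and only if the genus is zero. Now apply Theorem \ref{thm:divisors} and Proposition \ref{prop:lift}, adjusting $c_0(0)$ as before.
\end{proof}

\begin{defn}
A \emph{Hauptmodul of level $N$} is a holomorphic function $f$ on $\HH$ whose stabilizer $\Gamma_f \subset G$ contains the image of $\Gamma(N)$ with finite index, and which is injective on $\Gamma_f \backslash \HH$.
\end{defn}

Such a function extends to an isomorphism from the compactified quotient to $\PP^1(\C)$, so its poles form a single $\Gamma_f$-orbit of cusps. Any discrete subgroup of $PSL_2(\R)$ containing the image of $\Gamma(N)$ lies in the commensurator $G$, so this is the usual notion of a congruence Hauptmodul. We do not ask that $N$ be minimal.

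\begin{thm} \label{thm:haupt}
Let $f$ be a non-constant meromorphic function on $\HH$. If $f(\sigma)-f(\tau)$ is a Borcherds product for $L_N$, then $f$ is a Hauptmodul of level $N$. For a Hauptmodul $f$ of level $N$, the following are equivalent:
\begin{enumerate}
\item $f(\sigma)-f(\tau)$ is a Borcherds product for $L_N$.
\item $f(\sigma)-f(\tau)$ is a Borcherds product for some lattice.
\item For some $\alpha_0 \in \Gamma$, the function $f$ has a pole at every cusp in $\alpha_0\Gamma_0(N)\infty$.
\end{enumerate}
When they hold, (3) is true for every $\alpha_0$ such that $f$ has a pole at $\alpha_0\infty$.
\end{thm}
\begin{proof}
Suppose $f(\sigma)-f(\tau)$ is a Borcherds product for $L_N$. Its divisor is special, so it has no component $\{\sigma_0\} \times \HH$, and $f$ is holomorphic. For $\gamma \in \Gamma(N)$ we have $|f(\gamma\sigma)-f(\tau)| = |f(\sigma)-f(\tau)|$, and setting $\tau = \sigma$ shows that $\gamma$ fixes $f$. The curve $\sigma = \xi\tau$ lies in the divisor exactly when $\xi \in \Gamma_f$. So $\Gamma_f$ is a finite union of double cosets, hence of cosets, of $\Gamma(N)$. Every solution of $f(\sigma) = f(\tau)$ lies on one of these curves, so $f$ is a Hauptmodul of level $N$.

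Now let $f$ be any Hauptmodul of level $N$. Then Theorem \ref{thm:converse} applies to $f(\sigma)-f(\tau)$. Both boundary orders at $\alpha$ equal $-o(\alpha)$, where $o(\alpha) \geq 0$ is the order in $q$ of the pole of $f \circ \alpha$ at infinity. So (1) and (2) are each equivalent to the right invariance of $o$ under $\Gamma_0(N)$. This invariance implies (3), for every $\alpha_0$ with $o(\alpha_0)>0$.

Conversely, assume (3). Replacing $f$ by $f \circ \alpha_0$, we may assume that $o$ is positive on $\Gamma_0(N)$. For $\delta \in \Gamma_0(N)$, the number $o(\alpha\delta)$ depends only on $\alpha$ and on the upper left entry $\lambda \in (\Z/N\Z)^\times$ of $\delta$. We denote it by $o_\alpha(\lambda)$.

Let $o(\alpha)>0$. Then $\alpha\infty$ and $\infty$ are equivalent under $\Gamma_f$, so $f \circ \alpha = f \circ \beta$ for an integer matrix $\beta = \mat rs0t$ with $r,t>0$. In particular $o(\alpha) = (r/t)\, o(1)$. Given $\lambda$, choose $\delta \in \Gamma_0(N)$ with first column $(a,Nr^2t)$, where $a \equiv \lambda \pmod N$ is prime to $Nrt$. The first column of $\beta\delta$ is $r$ times the primitive vector $(a+sNrt,\ Nrt^2)$. Let $\delta' \in \Gamma_0(N)$ have this vector as its first column. Then $\beta\delta = \delta' \mat{r}{s'}{0}{t}$ for some $s'$, and the upper left entry of $\delta'$ is $\lambda$ modulo $N$. Hence
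\[ o_\alpha(\lambda) = \frac rt\, o_1(\lambda) = o(\alpha)\, \frac{o_1(\lambda)}{o(1)}. \]
Taking $\alpha \in \Gamma_0(N)$, we see that $\lambda \mapsto o_1(\lambda)/o(1)$ is a homomorphism from a finite group to $\Q_{>0}$, so it is trivial. Thus $o$ is constant on every coset $\alpha\Gamma_0(N)$ on which it takes a positive value, and it vanishes on the other cosets.
\end{proof}

\begin{cor} \label{cor:gamma0}
If a Hauptmodul $f$ is invariant under $\Gamma_0(N)$ and has a pole at infinity, then $f(\sigma)-f(\tau)$ is a Borcherds product for $L_N$.
\end{cor}
\begin{proof}
Condition (3) holds with $\alpha_0 = 1$.
\end{proof}

\noindent\textbf{Remark:} The corollary applies to all genus zero groups of moonshine type, which were classified by Cummins \cite{Cu04}. Most of their Hauptmoduln have irrational coefficients. It also applies to the completely replicable modular functions, by \cite[Lemma 3.10]{C12}. For those with integer coefficients, the construction in \cite{C12} remains more explicit, since it gives $F$ in closed form with a smaller discriminant group.

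\subsection{Two examples}

The first example shows that invariance under $\Gamma_0(N)$ is not necessary. Let
\[ f(\tau) = \eta(2\tau)/\eta(26\tau) = q^{-1} - q - q^3 + \cdots. \]
Its square is the standard Hauptmodul $(\eta(\tau)/\eta(13\tau))^2$ of $\Gamma_0(13)$, evaluated at $2\tau$. The stabilizer of $f^2$ acts on $f$ by signs, and $f$ has no zeroes in $\HH$, so $f$ is a Hauptmodul for the kernel of this action. By the usual criterion for eta quotients \cite[Theorem 1.64]{O04}, $\mat abcd \in \Gamma_0(52)$ multiplies $f$ by $\left(\frac{13}{d}\right)$. Thus $f$ has level $52$ and satisfies (3), and $f(\sigma)-f(\tau)$ is a Borcherds product for $L_{52}$. However, $f$ is not invariant under any $\Gamma_0(n)$, so it is not a completely replicable modular function.

The second example shows that the genus zero property is not sufficient. The Rogers-Ramanujan continued fraction
\[ r(\tau) = q^{1/5} \prod_{n>0} (1-q^n)^{\left(\frac n5\right)} \]
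is a Hauptmodul for $\Gamma(5)$, with its zero at $\infty$ and its pole at $2/5$. These two cusps are proportional. Therefore no power of $r(\sigma)-r(\tau)$ is a Borcherds product for any lattice. On the other hand, $(r(\sigma)-r(\tau))^2/(r(\sigma)r(\tau))$ has boundary order $-1/5$ at both of these cusps and order zero at the others, so it is a Borcherds product for $L_5$.

\subsection{Generalized moonshine}

For $g$ in the monster $\MM$, let $T_g$ be the McKay-Thompson series, and let $V^\natural(g)$ be the irreducible $g$-twisted module of the monster vertex algebra. For $h$ commuting with $g$, let $Z(g,h,\tau)$ be the trace of $\tilde h q^{L_0-1}$ on $V^\natural(g)$, where $\tilde h$ is a lift of $h$ of finite order. We use the following results.
\begin{enumerate}
\item[(a)] $T_g = q^{-1}+O(q)$ is a congruence Hauptmodul with integer coefficients \cite{B92}.
\item[(b)] The graded dimension of $V^\natural(g)$ is $T_g(-1/\tau)$ \cite[Section 5]{EMS20}.
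\item[(c)] Each $Z(g,h,\tau)$ is constant or a congruence Hauptmodul, and $Z(g,h,\frac{a\tau+b}{c\tau+d})$ is proportional to $Z(g^ah^c,g^bh^d,\tau)$ for $\mat abcd \in \Gamma$ \cite{C16}.
\end{enumerate}

\begin{thm} \label{thm:moon}
Let $g,h \in \MM$ commute. If $Z(g,h,\tau)$ is non-constant and invariant under $\Gamma(N)$, then $Z(g,h,\sigma)-Z(g,h,\tau)$ is a Borcherds product for $L_N$.
\end{thm}
\begin{proof}
By (a), the function $T_g(-1/\tau)$ is either regular at infinity, or is obtained from $T_g$ by a real affine change of variable. In the second case it has exactly one polar term, with coefficient of absolute value one. By (b), the part of $V^\natural(g)$ on which $L_0<1$ is zero in the first case and one dimensional in the second. An invertible operator on a line has nonzero trace. So for any $h'$ commuting with $g$, the function $Z(g,h',\tau)$ has a pole at infinity if and only if $T_g(-1/\tau)$ has one.

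By (c), $f = Z(g,h,\cdot)$ is a Hauptmodul of level $N$. Choose $\alpha_0$ such that $f$ has a pole at $\alpha_0\infty$. Then $f \circ \alpha_0$ is proportional to some $Z(g_0,h_0,\cdot)$, and $T_{g_0}(-1/\tau)$ has a pole. Let $n$ be a common multiple of $N$ and the orders of $g_0$ and $h_0$. For $\gamma = \mat abcd \in \Gamma_0(n)$, the function $f \circ \alpha_0\gamma$ is proportional to $Z(g_0^a,g_0^bh_0^d,\cdot)$. Since $a$ is prime to the order of $g_0$, the coefficients of $T_{g_0^a}$ are Galois conjugates of those of $T_{g_0}$, so the two series are equal by (a). Hence $f$ has a pole at $\alpha_0\gamma\infty$. As $\Gamma_0(N) = \Gamma(N)\Gamma_0(n)$, condition (3) of Theorem \ref{thm:haupt} holds.
\end{proof}

\subsection{Denominator formulas}

Let $f = q^{-1} + \sum_{n>0} a_nq^n$ have non-negative integer coefficients. By \cite[Lemma 4.1]{C12}, there is a generalized Kac-Moody algebra $\mathfrak{g}_f$ with one real simple root, whose denominator is $f(\sigma)-f(\tau)$. Its imaginary simple roots have multiplicities $a_n$. We can now say when the root multiplicities of such an algebra come from a theta-lift.

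\begin{cor}
Suppose that $f$ converges on $\HH$. The denominator of $\mathfrak{g}_f$ is a Borcherds product if and only if, for some $N$, the function $f$ is a Hauptmodul of level $N$ with a pole at every cusp in $\Gamma_0(N)\infty$. This holds for only finitely many $f$.
\end{cor}
\begin{proof}
The first claim is Theorem \ref{thm:haupt}. By Thompson's theorem \cite{T80}, there are finitely many conjugacy classes of genus zero congruence groups in $PSL_2(\R)$, and each has finitely many cusps. A class together with a cusp determines a Hauptmodul of the form $q^{-1}+O(q)$, up to the substitutions $f(\tau) \mapsto e(x)f(\tau+x)$ with $x \in \R$. These preserve every $|a_n|$, so at most one of the resulting functions has non-negative coefficients.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item Our construction divides by $\ell+1$ and by the order of $SL_2(\Z/N\Z)$, and we have not shown that $F$ can be chosen with integral principal part. Is this always possible after passing to a smaller lattice? If not, which power of $\Psi$ is needed?

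\item The input $F$ is not unique in general. For $g=1$, the construction in \cite{C12} singles out an input whose components are assembled from McKay-Thompson series. Is there a similar choice in Theorem \ref{thm:moon}, for which the components of $\hat F$ are trace functions attached to the group generated by $g$ and $h$?

\item Theorem \ref{thm:converse} produces an input for $L_N$. Given an arbitrary lattice $L$ of Witt index two, which of these functions are Borcherds products for $L$ itself?
\end{enumerate}

\begin{thebibliography}{BLM26}

\bibitem[Bi21]{Bi21} P. Bieker, \emph{Invariants for the Weil representation and modular units for orthogonal groups of signature $(2,2)$}, arXiv:2108.08107.

\bibitem[BK24]{BK24} P. Bieker, P. Kiefer, \emph{A converse theorem for Borcherds products in signature $(2,2)$}, arXiv:2407.06610.

\bibitem[B92]{B92} R. Borcherds, \emph{Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. 109 (1992), 405--444.

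\bibitem[B98]{B98} R. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998), 491--562.

\bibitem[B99]{B99} R. Borcherds, \emph{The Gross-Kohnen-Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999), 219--233.

\bibitem[BLM26]{BLM26} G. Bossard, B. Lao, R. Minasian, \emph{Uniqueness of $D=8$ minimal supergravity with two vector multiplets}, arXiv:2605.19002.

\bibitem[Br02]{Br02} J. H. Bruinier, \emph{Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Math. 1780, Springer, 2002.

\bibitem[Br14]{Br14} J. H. Bruinier, \emph{On the converse theorem for Borcherds products}, J. Algebra 397 (2014), 315--342.

\bibitem[C12]{C12} S. Carnahan, \emph{Generalized moonshine II: Borcherds products}, Duke Math. J. 161 (2012), 893--950; arXiv:0908.4223.

\bibitem[C16]{C16} S. Carnahan, \emph{Generalized moonshine IV: Monstrous Lie algebras}, arXiv:1208.6254.

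\bibitem[Cu04]{Cu04} C. Cummins, \emph{Congruence subgroups of groups commensurable with $PSL(2,\Z)$ of genus $0$ and $1$}, Experiment. Math. 13 (2004), 361--382.

\bibitem[EMS20]{EMS20} J. van Ekeren, S. M\"oller, N. Scheithauer, \emph{Construction and classification of holomorphic vertex operator algebras}, J. Reine Angew. Math. 759 (2020), 61--99.

\bibitem[KL81]{KL81} D. Kubert, S. Lang, \emph{Modular units}, Grundlehren Math. Wiss. 244, Springer, 1981.

\bibitem[LY19]{LY19} Y. Li, T. Yang, \emph{On a conjecture of Yui and Zagier}, arXiv:1911.09589.

\bibitem[M03]{M03} W. McGraw, \emph{The rationality of vector valued modular forms associated with the Weil representation}, Math. Ann. 326 (2003), 105--122.

\bibitem[Me25]{Me25} I. Metzler, \emph{A new converse theorem for Borcherds products}, arXiv:2512.20701.

\bibitem[O04]{O04} K. Ono, \emph{The web of modularity}, CBMS Regional Conf. Ser. in Math. 102, Amer. Math. Soc., 2004.

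\bibitem[S08]{S08} N. Scheithauer, \emph{Generalized Kac-Moody algebras, automorphic forms and Conway's group II}, J. Reine Angew. Math. 625 (2008), 125--154.

\bibitem[Sh71]{Sh71} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press, 1971.

\bibitem[St23]{St23} O. Stein, \emph{A converse theorem for Borcherds products and the injectivity of the Kudla-Millson theta lift}, arXiv:2306.17660.

\bibitem[T80]{T80} J. Thompson, \emph{A finiteness theorem for subgroups of $PSL(2,\R)$ which are commensurable with $PSL(2,\Z)$}, Proc. Sympos. Pure Math. 37 (1980), 533--555.

\bibitem[YY17]{YY17} T. Yang, H. Yin, \emph{Difference of modular functions and their CM value factorization}, arXiv:1711.02983.

\bibitem[Y17]{Y17} D. Ye, \emph{Difference of a Hauptmodul for $\Gamma_0(N)$ and certain Gross-Zagier type CM value formulas}, arXiv:1708.08783.

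\end{thebibliography}

\end{document}
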